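\documentclass{article}
\usepackage{amssymb,amsthm}
\usepackage[leqno]{amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{{\mathbb{R}^d}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\brq}{{\dot B^{s_{p,r}}_{r,q}}}
\newcommand{\fr}{{\dot F^{s_{p,r}}_{r,1}}}

\begin{document}

\title{Sharp profile decompositions for critical Lebesgue\\ space embeddings, up to the endpoint $p=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koch's profile decomposition for the critical embeddings of $L^p(\rd)$ into Besov spaces is extended to $p=1$ and put in an optimal form. A translation and dilation invariant space of vector measures, defined by a closed constraint, admits such a decomposition if and only if it contains no Dirac mass. This covers divergence-free fields, symmetric gradients and all elliptic canceling operators. For arbitrary bounded sequences in $L^1$ the decomposition is false, and we show that it is restored by one further term, a continuum of infinitesimal profiles with separated scales. For $1<p<\infty$ we find the best stability constants in the Lebesgue norm itself. The range of Besov spaces and the rate of decay of the remainder are optimal.
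\end{abstract}

This article concerns the way in which a bounded sequence in a Lebesgue space can fail to converge in a weaker space with the same scaling. A profile decomposition says that translations and dilations are the only cause: once enough rescaled copies of fixed functions have been subtracted from a subsequence, what is left is small. Our main purpose is to determine what becomes of this statement for integrable functions and measures.

The first decompositions of general bounded sequences, in Sobolev spaces, are due to Solimini \cite{solimini}, G\'erard \cite{gerard} and Jaffard \cite{jaffard}. Koch \cite{koch} treated the embedding
$$L^p(\rd)\hookrightarrow\brq,\qquad s_{p,r}:=d\left(\tfrac1r-\tfrac1p\right),\qquad 2\le p<q,r\le\infty,$$
with stability estimates in an equivalent wavelet norm, and his theorem was applied to the Navier--Stokes equations in \cite{gkp}. Bahouri, Cohen and Koch \cite{bck} extended the method to many spaces with an unconditional wavelet basis, among them $L^p$ for $1<p<\infty$. Solimini and Tintarev \cite{st} developed an abstract theory in uniformly convex and uniformly smooth spaces. In $L^p$ with $p\ne2$ it requires a change either of the norm or of the notion of weak limit.

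Neither theory reaches $L^1$ or the space of measures. There Mari\c s \cite{maris} obtained a decomposition for translations alone. With dilations, the closest result we know is that of Adimurthi and Tintarev \cite{at} for $\dot{BV}\hookrightarrow L^{d/(d-1)}$, that is, for measures which are gradients. Their proof truncates a scalar function and uses the chain rule, which is not available for other constraints. They remark that it is not known which non-reflexive spaces admit profile decompositions. We answer this for the class of spaces of measures introduced by Stolyarov \cite{stol1}, and we also describe the sequences which satisfy no constraint at all.

Let us fix the setting. Functions and measures take values in the Euclidean space $\R^m$. We write $\M$ for the finite Borel measures on $\rd$, and $\|\cdot\|_1$ for the total variation. Let $\W$ be a weakly closed linear subspace of $\Sw'(\rd;\R^m)$ which is invariant under translations and dilations, and set
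$$X:=\W\cap L^p\quad(1<p<\infty),\qquad\qquad X:=\W\cap\M\quad(p=1).$$
For $p>1$ the main example is $\W=\Sw'$, so that $X=L^p$. For $p=1$ the decisive condition is
\begin{equation}\label{C}
e\,\delta_0\notin\W\qquad\text{for every }e\in\R^m\setminus\{0\}.
\end{equation}
When $d\ge2$ it holds for divergence-free fields, for gradients and for symmetric gradients (see Section \ref{sec:other}). It was shown in \cite{stol1} to characterize the validity of the Hardy--Littlewood--Sobolev inequality on $\W\cap L^1$.

The maps $\tau(y)=2^{-j}(y+k)$, with $j\in\Z$ and $k\in\rd$, form a group $G$. It acts isometrically on $X$ by $(\tau f)(x)=2^{jd/p}f(2^jx-k)$, which for $p=1$ is the push-forward of measures. A \emph{frame} is a sequence $\{\tau_n\}\subset G$ with parameters $(j_n,k_n)\in\Z\times\Z^d$. Two frames are \emph{orthogonal} if, as in \cite{koch},
$$|j_n-j_n'|+|2^{j_n-j_n'}k_n'-k_n|\longrightarrow\infty .$$
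Finally, let $\kappa_p$ be the norm of the operator $\xi\mapsto\xi-\int_0^1\xi$ on $L^p(0,1)$.

\begin{thm}\label{thm:a}
Let $1\le p<\infty$, and assume \eqref{C} if $p=1$. Let $\{u_n\}$ be bounded in $X$ and put $M:=\varliminf\|u_n\|_p$. Along a subsequence one can write, for every $L\ge1$,
\begin{equation}\label{profiles}
u_n=\sum_{l=1}^L\tau_n^l\phi_l+r_n^L
\end{equation}
with profiles $\phi_l\in X$ and frames $\{\tau^l_n\}$ which have the following properties.
\begin{enumerate}
\item The frames are pairwise orthogonal, and $(\tau_n^l)^{-1}u_n\wto\phi_l$.
\item For all $p<q,r\le\infty$ there is $C=C(\W,d,p,q,r)$ such that
\begin{equation}\label{rate}
\varlimsup_{n\to\infty}\|r_n^L\|_\brq\le C\,M\,L^{\frac1{\min\{q,r\}}-\frac1p}.
\end{equation}
For $p<r<\infty$ one also has $\varlimsup_{n}\|r_n^L\|_\fr\le CML^{\frac1r-\frac1p}$.
\item In the original norm of $X$,
\begin{gather}
\sum_{l=1}^\infty\|\phi_l\|_p^p\le M^p,\label{stab1}\\
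\|r_n^L\|_p\le\kappa_p\|u_n\|_p+o(1)\quad\text{as }n\to\infty.\label{stab2}
\end{gather}
\end{enumerate}
\end{thm}

The principal new case is $p=1$. For $p>1$ the existence of the profiles is known \cite{koch,bck}, and \eqref{rate} reflects familiar rates of nonlinear approximation. What we add there is the optimal form \eqref{stab1}--\eqref{stab2} of the stability estimates. (A counterpart of \eqref{stab1} in which $L^p$ is the target space appears in \cite[Theorem 3.3]{tintarev}.) One has $\kappa_1=2$, and for $1<p<\infty$ Franchetti \cite{franchetti} showed that
$$\kappa_p=\max_{0\le t\le1}\big(t^{p-1}+(1-t)^{p-1}\big)^{1/p}\big(t^{p'-1}+(1-t)^{p'-1}\big)^{1/p'};$$
see also \cite{pinelis}. This number exceeds $1$ unless $p=2$.

To state in what sense Theorem \ref{thm:a} is optimal, let $Z:=\dot B^{-d/p}_{\infty,\infty}$ be the largest of the target spaces. By a \emph{decomposition} we mean any representation \eqref{profiles} of a subsequence with pairwise orthogonal frames, profiles in $X$ and $\lim_L\varlimsup_n\|r^L_n\|_Z=0$.

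\begin{thm}\label{thm:b}
\begin{itemize}
\item[(a)] If $p=1$ and \eqref{C} fails, some bounded sequence in $\W\cap L^1$ has no decomposition with $\sum_l\|\phi_l\|_1<\infty$.
\item[(b)] Let $X\ne\{0\}$ be as in Theorem \ref{thm:a}. Then no choice of decompositions allows a smaller exponent of $L$ in \eqref{rate}. If $1\le\min\{q,r\}\le p$, some bounded sequence has no decomposition with $\lim_L\varlimsup_n\|r^L_n\|_\brq=0$.
\item[(c)] If $X=L^p$ with $1<p<\infty$, no choice of decompositions allows a constant smaller than $\kappa_p$ in \eqref{stab2}.
\end{itemize}
\end{thm}

In dimension one, the sequence behind (a) is $\int_0^1\delta_{2^{ns}}\,ds$, which has density $(nx\log2)^{-1}$ on $(1,2^n)$. It consists of a continuum of infinitesimal masses, any two of which lie at incomparable distances from the origin. Our third theorem says that this is the only new phenomenon in $L^1$, provided that countably many origins are allowed.

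Let $\Omega:=(0,1)^d$ and let $\gamma_n:\Omega\to\rd$ be homeomorphisms. We say that a point $a\in\Omega\setminus\{s,t\}$ \emph{separates} $s$ from $t$ if
$$\left|\log\frac{|\gamma_n(s)-\gamma_n(a)|}{|\gamma_n(t)-\gamma_n(a)|}\right|\longrightarrow\infty .$$
This is the continuous version of the orthogonality of scales.

\begin{thm}\label{thm:c}
Let $\{u_n\}$ be any bounded sequence in $L^1(\rd)$, and put $M:=\varliminf\|u_n\|_1$. Along a subsequence,
\begin{equation}\label{cont}
u_n=\sum_l\tau_n^l\phi_l+\int_\Omega\delta_{\gamma_n(s)}\,d\sigma(s)+r_n ,
\end{equation}
where the sum is finite or countable, the $\phi_l$ and $\sigma$ are finite nonatomic measures independent of $n$, the $\gamma_n:\Omega\to\rd$ are homeomorphisms, and the following hold.
\begin{enumerate}
\item The frames are pairwise orthogonal, and $|\sigma|\otimes|\sigma|$-almost every pair $(s,t)$ is separated by a rational point of $\Omega$.
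\item $\|r_n\|_{\dot B^{s_{1,r}}_{r,\infty}}\to0$ for every $1<r\le\infty$.
\item $\sum_l\|\phi_l\|_1+\|\sigma\|_1\le M$.
\item The sequence $(\tau^l_n)^{-1}u_n$ has a weak limit, whose nonatomic part is $\phi_l$. If a frame $\{\tau_n\}$ is orthogonal to all the $\{\tau_n^l\}$, every weak limit point of $\tau_n^{-1}u_n$ is purely atomic.
\end{enumerate}
\end{thm}

The index $q=\infty$ is forced here. The first two terms of \eqref{cont} have a total mass independent of $n$, while $u_n$ need not, and a measure of nonzero total mass has infinite $\dot B^{s_{1,r}}_{r,q}$ norm when $q<\infty$.

The proof of Theorem \ref{thm:a} keeps the outline of \cite{koch}: the remainder is made small in $Z$, stays bounded in $X$, and is estimated in the intermediate spaces by interpolation. Profiles are extracted as weak limits, as in \cite{solimini,gerard}. The main point is Lemma \ref{lem:count}, a weak-$\ell^1$ bound for the Littlewood--Paley coefficients of a measure subject to \eqref{C}. For gradients, bounds of this kind are due to Cohen, DeVore, Petrushev and Xu \cite{cdpx} and to Cohen, Dahmen, Daubechies and DeVore \cite{cddd}. To obtain it in general we control each coefficient by the local distance of the measure from a point mass. This distance, and its estimation along a chain of heaviest dyadic subcubes, are taken from Stolyarov \cite{stol2}. For Theorem \ref{thm:c} we change variables by the quantile functions of the marginals, as in Sklar's theory of copulas \cite{sklar}, so that Helly's theorem applies in every frame.

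\section{Preliminaries}

Fix a real radial $\psi\in\Sw$ whose Fourier transform is supported in $\{\frac12\le|\xi|\le2\}$ and satisfies $\sum_j\hat\psi(2^{-j}\xi)=1$ for $\xi\ne0$. Put $\D_jf:=2^{jd}\psi(2^j\cdot)*f$ and
$$\|f\|_{\dot B^s_{r,q}}:=\big\|\,2^{js}\|\D_jf\|_{L^r}\big\|_{\ell^q_j},\qquad
\|f\|_{\dot F^s_{r,q}}:=\big\|\,\|2^{js}\D_jf\|_{\ell^q_j}\big\|_{L^r}.$$
For $s=s_{p,r}$ these norms are $G$-invariant. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\W$, the dimensions and the exponents. For a dyadic cube $Q=2^{-j}(k+[0,1)^d)$ define
$$a_Q(f):=2^{-jd/p}\sup_Q|\D_jf|,\qquad\text{so that}\qquad\|f\|_Z=\sup_Qa_Q(f).$$

Let $f\in L^p$, or $f\in\M$ if $p=1$. The inequalities of Young and Bernstein give $\|f\|_Z\lesssim\|f\|_p$ and $\|f\|_Z\lesssim\|f\|_\brq$. Since $f=\sum_j\D_jf$ in $\Sw'$, for $\zeta\in\Sw$ we have
\begin{equation}\label{test}
|\langle f,\zeta\rangle|\le\|f\|_Z\sum_j2^{jd/p}\|(\D_{j-1}+\D_j+\D_{j+1})\zeta\|_1=:C_\zeta\|f\|_Z
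\end{equation}
with $C_\zeta<\infty$.

The symbol $\wto$ denotes weak convergence in $L^p$, or weak-$*$ convergence in $\M=C_0^*$. For bounded sequences this is the same as convergence in $\Sw'$, so every bounded sequence in $X$ has a subsequence converging weakly to an element of $X$. If $f_n\wto f$, then $\D_jf_n\to\D_jf$ locally uniformly, and hence $\|f\|_Z\le\varliminf\|f_n\|_Z$.

For two frames we have $\tau_n^{-1}\tau_n'(y)=2^{j_n-j_n'}y+(2^{j_n-j_n'}k_n'-k_n)$. Orthogonality therefore means that $\tau_n^{-1}\tau_n'$ leaves every compact subset of $G$, which is a symmetric relation. Because the parameters are integers, two frames which are not orthogonal have $\tau_n^{-1}\tau_n'$ constant along a subsequence.

In the rest of this section we assume \eqref{C} when $p=1$. We use this condition in a dual form. Let $\W^\perp\subset\Sw(\rd;\R^m)$ be the annihilator of $\W$. If $e\in\R^m$ is orthogonal to $\{\zeta(0):\zeta\in\W^\perp\}$, then $e\delta_0\in\W$ by the Hahn--Banach theorem, and so $e=0$. Thus there is an $m\times m$ matrix $\Phi$ with rows in $\W^\perp$ and $\Phi(0)=I$. By the invariance of $\W$,
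\begin{equation}\label{dual}
\int\Phi(2^j(x-z))\,df(x)=0\qquad(f\in\W\cap\M,\ j\in\Z,\ z\in\rd).
\end{equation}

\begin{lemma}\label{lem:weak}
Let $f\in X$. If $p=1$, then $f$ has no atoms and $f(\rd)=0$. For all $p$, if $\{\tau_n\}$ and $\{\tau'_n\}$ are orthogonal, then $\tau_n^{-1}\tau_n'f\wto0$.
\end{lemma}

\begin{proof}
The first assertion follows by letting $j\to\pm\infty$ in \eqref{dual}.

Write $g_n(y):=\tau_n^{-1}\tau_n'(y)=\lambda_ny+x_n$, and let $\zeta\in C_c$. If $p>1$, by density it suffices to consider $f\in C_c$. Then $|\langle g_nf,\zeta\rangle|\le C\min\{\lambda_n^{-d/p},\lambda_n^{d/p'}\}$, and the pairing vanishes when $\lambda_n$ is bounded and $|x_n|$ is large. So it tends to zero.

If $p=1$, the pairing is $\int\zeta(g_n(y))\cdot df(y)$, and we may argue along subsequences. If $\lambda_n\to0$ and $x_n\to x$, it tends to $\zeta(x)\cdot f(\rd)=0$. Otherwise we may assume that $\lambda_n+|x_n|\to\infty$ and that $(\lambda_n,x_n)/(\lambda_n+|x_n|)\to(\lambda,x)\ne0$. Then $|g_n(y)|\to\infty$ unless $\lambda y+x=0$, which happens for at most one $y$. As $f$ has no atoms, dominated convergence applies.
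\end{proof}

The next lemma takes the place of the decay of nonlinear wavelet projections in \cite{koch}.

\begin{lemma}\label{lem:count}
For all $f\in X$ and $\e>0$,
$$\#\{Q:\ a_Q(f)>\e\}\lesssim\e^{-p}\|f\|_p^p .$$
\end{lemma}

We need two elementary remarks. First, the dyadic cubes containing a given point have distinct sizes. Hence, for a finite family $\Lambda$ of dyadic cubes and $\theta>0$,
\begin{equation}\label{geom}
\sum_{Q\in\Lambda}|Q|^{-\theta}1_Q\le C_\theta\max_{Q\in\Lambda}|Q|^{-\theta}1_Q .
\end{equation}
Second, for a nonnegative function $b$ on a countable set, put $[b]:=\sup_{\e>0}\e\,\#\{b>\e\}$. If $c_i>0$ and $S:=\sum_ic_i^{1/2}<\infty$, then
\begin{equation}\label{weaksum}
\Big[\sum_ic_ib^{(i)}\Big]\le S^2\sup_i\,[b^{(i)}],
\end{equation}
because $\sum_ic_ib^{(i)}>\e$ forces $b^{(i)}>\e c_i^{-1/2}/S$ for some $i$.

\begin{proof}[Proof of Lemma \ref{lem:count}]
For $p>1$ the argument is standard (compare \cite{temlyakov}). Let $f^*$ be the Hardy--Littlewood maximal function of $f$, so that $a_Q(f)|Q|^{-1/p}\lesssim f^*$ on $Q$. If $a_Q(f)>\e$ for all $Q$ in a finite family $\Lambda$, then \eqref{geom} gives $\e^p\sum_{Q\in\Lambda}|Q|^{-1}1_Q\lesssim(f^*)^p$. It remains to integrate and use the maximal theorem.

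Now let $p=1$. We first work at scale $1$. For $k\in\Z^d$ put
$$A_k:=\sup_\zeta\Big|\int\zeta\,df\Big|\le\|f\|_1,$$
where $\zeta$ ranges over the scalar $1$-Lipschitz functions supported in $k+[-1,1]^d$ with $|\zeta|\le1$. Let $\Theta$ be a matrix of Schwartz functions, and let $z\in k+[-1,1]^d$. Inserting a partition of unity formed by the integer translates of a smooth function supported in $[-1,1]^d$, we get
\begin{equation}\label{pu}
\Big|\int\Theta(x-z)\,df(x)\Big|\le\sum_{h\in\Z^d}c_h(\Theta)A_{k+h},
\end{equation}
where $c_h(\Theta):=C(d,m)\|\Theta\|_{C^1(h+[-2,2]^d)}$.

Cutting off $\Phi$ far from the origin, write $\Phi=\Phi'+\Phi''$, where $\Phi'\in C_c^\infty$, $\Phi'(0)=I$ and $\sum_hc_h(\Phi'')^{1/2}\le\frac12$. Fix $R>1$ such that $\Phi'$ is supported in $[1-R,R-1]^d$, and define
\begin{equation}\label{beta}
\beta_{j,k}:=2^j\inf_{z\in\rd}\int_{2^{-j}(k+[-R,R]^d)}|x-z|\,d|f|(x).
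\end{equation}
Let $\zeta$ be as in the definition of $A_k$, and let $z\in\rd$ be arbitrary. By \eqref{dual},
$$\int\zeta\,df=\int\big(\zeta(x)I-\zeta(z)\Phi'(x-z)\big)\,df(x)-\zeta(z)\int\Phi''(x-z)\,df(x).$$
Recall that $\zeta(z)=0$ unless $z\in k+[-1,1]^d$. The first integrand on the right is therefore supported in $k+[-R,R]^d$. It vanishes at $x=z$, and its Lipschitz constant is bounded independently of $\zeta$ and $z$. We estimate the last term by \eqref{pu}, take the infimum over $z$ and then the supremum over $\zeta$, and obtain
$$A_k\le C\beta_{0,k}+\sum_hc_h(\Phi'')A_{k+h}.$$
Since $\{A_k\}$ is bounded and $\sum_hc_h(\Phi'')<1$, this inequality can be iterated indefinitely. Using also \eqref{pu} with $\Theta=\psi I$, we find for $j=0$ that
\begin{equation}\label{abeta}
a_Q(f)\le\sum_hw_h\,\beta_{j,k+h},\qquad Q=2^{-j}(k+[0,1)^d),
\end{equation}
where $w:=C\,c(\psi I)*\sum_{N\ge0}c(\Phi'')^{*N}$ and $*$ is convolution on $\Z^d$. The quantity $\sum_hc_h^{1/2}$ is subadditive in $c$ and submultiplicative under convolution, so $\sum_hw_h^{1/2}<\infty$.

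By dilation invariance, \eqref{abeta} holds for every $j\in\Z$ with the same weights. Lemma \ref{lem:beta} of the Appendix gives $[\beta]\lesssim\|f\|_1$, and shifting $k$ does not change $[\beta]$. The lemma now follows from \eqref{weaksum}.
\end{proof}

A consequence of Lemma \ref{lem:count}, proved in Proposition \ref{prop:interp}, is the following pair of inequalities for $f\in X$. We abbreviate $q\wedge r:=\min\{q,r\}$.
\begin{align}
\|f\|_\brq&\lesssim\|f\|_p^{\frac p{q\wedge r}}\|f\|_Z^{1-\frac p{q\wedge r}}&&(p<q,r\le\infty),\label{intB}\\
\|f\|_\fr&\lesssim\|f\|_p^{\frac pr}\|f\|_Z^{1-\frac pr}&&(p<r<\infty).\label{intF}
\end{align}

\section{Main Results}

Sections \ref{sec:ext}--\ref{sec:rate} contain the proof of Theorem \ref{thm:a}. We first pass to a subsequence along which $\|u_n\|_p\to M$.

\subsection{Extraction procedure}\label{sec:ext}

Set $r_n^0:=u_n$. Suppose that, for some $L\ge0$, we have pairwise orthogonal frames and profiles $\phi_l\in X$ with $(\tau_n^l)^{-1}u_n\wto\phi_l$ for $1\le l\le L$. Define $r_n^L$ by \eqref{profiles}. Lemma \ref{lem:weak} gives
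\begin{equation}\label{null}
(\tau_n^l)^{-1}r_n^L\wto0\qquad(1\le l\le L).
\end{equation}
Pass to a subsequence along which $\eta_L:=\lim_n\|r_n^L\|_Z$ exists.

If $\eta_L=0$ we stop. For $l>L$ we then take $\phi_l=0$, $\eta_l=0$, $k_n^l=0$ and $j_n^l=nl+\sum_{l'\le L}|j_n^{l'}|$. Property 1 holds by \eqref{test} and Lemma \ref{lem:weak}.

If $\eta_L>0$, choose dyadic cubes $Q_n$ with $a_{Q_n}(r_n^L)\to\eta_L$, and let $\tau_n^{L+1}$ map $[0,1)^d$ onto $Q_n$. Along a subsequence, $(\tau_n^{L+1})^{-1}r_n^L$ converges weakly to some $\phi_{L+1}\in X$. Then $a_{[0,1)^d}(\phi_{L+1})=\eta_L$, and lower semicontinuity gives
\begin{equation}\label{size}
\|\phi_{L+1}\|_Z=\eta_L .
\end{equation}
The new frame is orthogonal to the earlier ones. Otherwise $\tau_n^{L+1}=\tau_n^lg$ along a subsequence, for some $l\le L$ and a fixed $g\in G$, and \eqref{null} would give $\phi_{L+1}=0$. By Lemma \ref{lem:weak} it follows that
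$$(\tau_n^{L+1})^{-1}r_n^{L'}\wto\phi_{L+1}\qquad(0\le L'\le L).$$
The case $L'=0$ completes the induction step. Together with \eqref{size}, the general case shows that $\eta_L\le\eta_{L'}$.

A diagonal subsequence now satisfies property 1. (Each frame is chosen arbitrarily for the finitely many $n$ at which it has not been defined.)

\subsection{Proof of (\ref{stab1}) and (\ref{stab2})}\label{sec:stab}

Fix $L$. It is enough to prove that every subsequence has a further subsequence along which the estimates hold. For $l\ne l'$ in $\{1,\dots,L\}$, write $(\tau_n^l)^{-1}\tau_n^{l'}(y)=\lambda_ny+x_n$. We may assume that $\lambda_n$ converges in $[0,\infty]$ and $x_n$ converges in $\rd\cup\{\infty\}$. Let $F_l$ be the finite set of those limits of $x_n$ which belong to $\rd$, as $l'$ varies. We claim that, for any compact sets $K_l\subset\rd\setminus F_l$,
\begin{equation}\label{disjoint}
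\tau_n^1(K_1),\dots,\tau_n^L(K_L)\ \text{ are pairwise disjoint for large }n.
\end{equation}
Indeed, exchanging $l$ and $l'$ if necessary, we may suppose that $\lim\lambda_n\le1$. If $x_n\to\infty$, the set $\lambda_nK_{l'}+x_n$ escapes to infinity. If $x_n\to x\in\rd$, orthogonality forces $\lambda_n\to0$, and the set shrinks to the point $x\in F_l$. In both cases it eventually misses $K_l$.

Suppose that $p=1$. Take $\zeta_l\in C_c(\rd\setminus F_l;\R^m)$ with $|\zeta_l|\le1$. By \eqref{disjoint}, the function $\sum_{l\le L}\zeta_l\circ(\tau_n^l)^{-1}$ is bounded by $1$ for large $n$. Testing $u_n$ against it and letting $n\to\infty$ gives $\sum_{l\le L}\int\zeta_l\cdot d\phi_l\le M$. The profiles have no atoms, so taking suprema gives $\sum_{l\le L}\|\phi_l\|_1\le M$. This proves \eqref{stab1}. Since $\kappa_1=2$, \eqref{stab2} follows from the triangle inequality.

Suppose that $p>1$. To a finite family of disjoint cubes associate the operator $\Pi$ which replaces a function by its mean on each cube, and by zero elsewhere. Then
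\begin{equation}\label{proj}
\|\Pi f\|_p\le\|f\|_p,\qquad\|f-\Pi f\|_p\le\kappa_p\|f\|_p .
\end{equation}
For scalar $f$, the second bound follows by applying the definition of $\kappa_p\ge1$ on each cube. It extends to vector-valued $f$ because $|v|^p$ is a constant multiple of the mean of $|v\cdot\omega|^p$ over the unit vectors $\omega$.

Given $\e>0$, choose such operators $\Pi_l$, built on cubes whose closures avoid $F_l$, with $\|\Pi_l\phi_l-\phi_l\|_p\le\e$. By \eqref{disjoint}, for large $n$ the operator
$$\Pi^n:=\sum_{l\le L}\tau_n^l\,\Pi_l\,(\tau_n^l)^{-1}$$
is of the same type, and its summands are carried by disjoint sets. As $\Pi_l$ has finite rank, $\Pi_l(\tau_n^l)^{-1}u_n\to\Pi_l\phi_l$ in norm. Hence \eqref{proj} yields
$$\sum_{l\le L}\|\Pi_l\phi_l\|_p^p=\lim_n\|\Pi^nu_n\|_p^p\le M^p$$
and
$$\varlimsup_n\|r_n^L\|_p\le\varlimsup_n\|u_n-\Pi^nu_n\|_p+L\e\le\kappa_pM+L\e .$$
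Letting $\e\to0$ proves both estimates.

\subsection{Proof of (\ref{rate})}\label{sec:rate}

The sequence $\{\eta_L\}$ is nonincreasing, so \eqref{size} and \eqref{stab1} give
$$L\eta_L^p\le\sum_{l=1}^L\|\phi_l\|_Z^p\lesssim M^p .$$
Thus $\lim_n\|r_n^L\|_Z\lesssim ML^{-1/p}$, while $\varlimsup_n\|r_n^L\|_p\le\kappa_pM$. Since $r_n^L\in X$, we may insert these bounds in \eqref{intB} and \eqref{intF}. This gives property 2 and completes the proof of Theorem \ref{thm:a}. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:b}}

\noindent{\sc Part (a).} Suppose that $e\delta_0\in\W$ with $e\ne0$. By translation invariance, $e\cdot\zeta\equiv0$ for all $\zeta\in\W^\perp$, so $eh\in\W$ for every scalar $h\in L^1$. Let $u_n=eh_n$, where $h_n$ is the probability density proportional to $|x|^{-d}1_{\{1<|x|<2^n\}}$. Fix $\chi\in C_c^\infty$ equal to $1$ near the origin, and put $\chi_{n,t}:=\chi(2^{-\lfloor nt\rfloor}\cdot)$ for $0<t<1$. Then $\int\chi_{n,t}u_n\to te$. Also $|\int\chi_{n,t}\,df|\le C\|f\|_Z$ uniformly in $n$ and $t$, by \eqref{test} and dilation invariance.

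Assume that a subsequence has a decomposition with $\sum\|\phi_l\|_1<\infty$. Fix $l$ and write $\tau_n^l(y)=\lambda_ny+x_n$. Along a subsequence, $(\lambda_n,x_n)/(\lambda_n+|x_n|)$ converges, and then $|\tau_n^l(y)|/(\lambda_n+|x_n|)$ has a finite positive limit for all $y$ but at most one. After a diagonal extraction, the limit
$$b_l(y):=\lim_n\tfrac1n\log_2|\tau_n^l(y)|\in[-\infty,\infty]$$
therefore exists for all $l$ and $y$, and each $b_l$ takes at most two values. If $t\in(0,1)$ is none of these countably many values, dominated convergence gives $\int\chi_{n,t}\,d(\tau_n^l\phi_l)\to\phi_l(\{b_l<t\})$. Testing \eqref{profiles} against $\chi_{n,t}$, and letting $n\to\infty$ and then $L\to\infty$, we get
$$te=\nu([-\infty,t)),\qquad\text{where }\nu:=\sum_l(b_l)_*\phi_l .$$
So the finite, purely atomic measure $\nu$ equals $e\,dt$ on $(0,1)$, which is absurd.

\medskip
\noindent{\sc Uniqueness of profiles.} Let $X$ be as in Theorem \ref{thm:a}, and consider any decomposition of a bounded sequence. By \eqref{test} and Lemma \ref{lem:weak}, we have $(\tau_n^l)^{-1}u_n\wto\phi_l$, and $\tau_n^{-1}u_n\wto0$ for each frame orthogonal to all the frames with nonzero profile.

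Now suppose that also $u_n=\sum_{i=1}^Ng_n^i\varphi_i+w_n$, with orthogonal frames $\{g^i_n\}$, $\varphi_i\in X\setminus\{0\}$ and $\|w_n\|_Z\to0$. The preceding observation applies to both decompositions. Hence, along a subsequence, for each $i$ there is an $l$ such that $(g_n^i)^{-1}\tau_n^l$ is constant, and then $\tau_n^l\phi_l=g_n^i\varphi_i$. Different $i$ give different $l$. The remaining frames $\{\tau_n^l\}$ are orthogonal to all the $\{g_n^i\}$, so their profiles vanish. Along a subsequence, then, the nonzero terms of any decomposition are exactly the $g_n^i\varphi_i$.

\medskip
\noindent{\sc Part (b).} By invariance there is $f\in X$ with $\varphi:=\D_0f\ne0$. This function is annihilated by $\W^\perp$, so it belongs to $X\cap L^p\cap C_0$. Moreover $\D_j\varphi=0$ for $|j|\ge2$. Let $g_n^i$ have parameters $(j,k)=(0,(in,0,\dots,0))$ if $r\le q$, and $(j,k)=(4in,0)$ if $q<r$. Put
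$$v_n^N:=N^{-1/p}\sum_{i=1}^Ng_n^i\varphi .$$
Approximating $\varphi$ in $L^p$ by elements of $C_c(\rd\setminus\{0\})$, we see that $\|v_n^N\|_p\to\|\varphi\|_p$ as $n\to\infty$. In the first case the summands move apart in space, and in the second they contribute to different blocks $\D_j$. In both cases $\varlimsup_n\|v_n^N\|_Z\le N^{-1/p}\|\varphi\|_Z$, and
$$\varliminf_n\Big\|\sum_{i\in I}g_n^i\varphi\Big\|_\brq\ge c\,(\#I)^{\frac1{q\wedge r}}$$
for every nonempty finite set $I$, with $c>0$ independent of $I$.

Take $N=2L$. By uniqueness, in any decomposition of $\{v_n^{N}\}_n$ the remainder $r_n^L$ is, along a subsequence, a sum of at least $L$ of the $N$ terms. Hence $\varlimsup_n\|r_n^L\|_\brq\ge c\,2^{-1/p}L^{\frac1{q\wedge r}-\frac1p}$, whereas $M=\|\varphi\|_p$ does not depend on $L$.

If $q\wedge r\le p$, take instead $u_N:=v^N_{n(N)}$, with $n(N)$ increasing fast enough. This sequence is bounded in $X$ and tends to zero in $Z$, so all its profiles vanish. Its $\brq$ norm stays above $c/2$.

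\medskip
\noindent{\sc Part (c).} Let $\xi$ be bounded and $1$-periodic with mean $\bar\xi$, and let $e$ be a unit vector. Put $u_n(x):=\xi(nx_1)1_{[0,1)^d}(x)e$ and $w_n:=u_n-\bar\xi\,1_{[0,1)^d}e$. The functions $w_n$ are uniformly bounded, are supported in a fixed cube and tend weakly to zero. So $2^{-jd/p}\|\D_jw_n\|_\infty$ tends to zero for each $j$, and it is at most $C\min\{2^{-jd/p},2^{jd/p'}\}$. Thus $\|w_n\|_Z\to0$. By uniqueness, any decomposition has $r_n^L=w_n$ along a subsequence when $L$ is large. Finally,
$$\frac{\|w_n\|_p}{\|u_n\|_p}=\frac{\|\xi-\bar\xi\|_{L^p(0,1)}}{\|\xi\|_{L^p(0,1)}},$$
and this can be made arbitrarily close to $\kappa_p$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:c}}

Here $p=1$, and we may again assume that $\|u_n\|_1\to M$.

\medskip
\noindent{\sc Step 1: A change of variables.} Let $\Gamma$ be a Gaussian probability density. Let $U_n^i$ be the distribution function of the $i$th marginal of $(|u_n|+\Gamma)/(\|u_n\|_1+1)$. It is an increasing homeomorphism of $\R$ onto $(0,1)$. Define
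$$\gamma_n(s):=\big((U_n^1)^{-1}(s_1),\dots,(U_n^d)^{-1}(s_d)\big),\qquad\Sigma_n:=(\gamma_n^{-1})_*u_n .$$
For every interval $J$ and every $i$,
\begin{equation}\label{slab}
|\Sigma_n|(\{s_i\in J\})\le(\|u_n\|_1+1)\,|J| .
\end{equation}
Along a subsequence, $\Sigma_n$ and $|\Sigma_n|$ converge weakly on $[0,1]^d$. Call the first limit $\Sigma$, and put $\nu:=|\Sigma|$. The second limit dominates $\nu$, has mass $M$, and by \eqref{slab} gives no mass to any hyperplane $\{s_i=c\}$. So $\nu$ is carried by $\Omega$, vanishes on these hyperplanes, and has mass at most $M$.

It also follows that $\Sigma_n(\{s\le t\})\to\Sigma(\{s\le t\})$ for every $t$, where $\le$ is meant in each coordinate. By \eqref{slab} these functions of $t$ are uniformly Lipschitz, so the convergence is uniform. Hence the measures $f_n:=u_n-(\gamma_n)_*\Sigma$ satisfy $\sup_z|f_n(\{x\le z\})|\to0$. For scalar $\zeta\in\Sw$, Fubini's theorem gives
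$$\int\zeta\,df_n=(-1)^d\int\partial_1\cdots\partial_d\zeta(z)\,f_n(\{x\le z\})\,dz .$$
When $\zeta=\psi(2^j(y-\cdot))$, the $L^1$ norm of $\partial_1\cdots\partial_d\zeta$ does not depend on $j$ or $y$. We conclude that
\begin{equation}\label{fn}
\|f_n\|_Z\to0 .
\end{equation}

\medskip
\noindent{\sc Step 2: The profiles.} For any frame, the $i$th component of $\tau_n^{-1}\gamma_n(s)$ is an increasing function of $s_i$ alone. By Helly's selection theorem, a subsequence of $\tau_n^{-1}\gamma_n$ converges everywhere to a map $H:\Omega\to[-\infty,\infty]^d$, whose $i$th component is a nondecreasing function of $s_i$. By \eqref{fn}, \eqref{test} and dominated convergence, $\tau_n^{-1}u_n$ then converges weakly to the restriction of $H_*\Sigma$ to $\rd$. The nonatomic part of this limit is $H_*(1_{E(H)}\Sigma)$, where $E(H)$ is the Borel set
$$E(H):=\big\{s\in\Omega:\ H(s)\in\rd\ \text{ and }\ \nu\big(H^{-1}(H(s))\big)=0\big\}.$$

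If $H$ and $H'$ arise from orthogonal frames, then
\begin{equation}\label{EE}
\nu\big(E(H)\cap E(H')\big)=0 .
\end{equation}
To see this we may assume, by symmetry and along a subsequence, that $\tau_n^{-1}\tau_n'(y)=\lambda_ny+x_n$ with $\lambda_n\le1$. We have $\tau_n^{-1}\gamma_n=\lambda_n(\tau_n')^{-1}\gamma_n+x_n$. If $H(s)$ and $H'(s)$ are both finite, then $x_n$ is bounded, so $\lambda_n\to0$ by orthogonality, and $H(s)=\lim x_n$. Thus $H$ is constant on $E(H)\cap E(H')$, and \eqref{EE} follows from the definition of $E(H)$.

To each pair of distinct rational points $a,b\in\Omega$ associate the frame determined by
$$2^{-j_n}\le|\gamma_n(b)-\gamma_n(a)|<2^{1-j_n},\qquad\gamma_n(a)\in2^{-j_n}(k_n+[0,1)^d).$$
After a diagonal extraction, each of these countably many frames has a limit map $H^{a,b}$. We may also assume that any two of them either are orthogonal or have $\tau_n^{-1}\tau_n'$ eventually constant. The latter is an equivalence relation, and equivalent frames give the same set $E(H)$. Choose one frame $\{\tau_n^l\}$, $l=1,2,\dots$, from each class. Let $H_l$ be its limit map, and put
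$$E_l:=E(H_l),\quad E_0:=\Omega\setminus\bigcup_{l\ge1}E_l,\quad\phi_l:=(H_l)_*(1_{E_l}\Sigma),\quad\sigma:=1_{E_0}\Sigma .$$
These measures are nonatomic. By \eqref{EE} the sets $E_l$, $l\ge0$, partition $\Omega$ up to $\nu$-null sets. This proves property 3, and the first half of property 4 holds by construction.

\medskip
\noindent{\sc Step 3: The remainder.} With $h_n^l:=(\tau_n^l)^{-1}\gamma_n$, the remainder in \eqref{cont} is
$$r_n=f_n+\sum_{l\ge1}\tau_n^l\big((h_n^l)_*(1_{E_l}\Sigma)-(H_l)_*(1_{E_l}\Sigma)\big).$$
The $Z$ norm of the $l$th term is at most $C\nu(E_l)$, which is summable in $l$. We claim that this norm tends to zero for each $l$. It suffices to show that, for any $j_n\in\Z$ and $y_n\in\rd$,
$$\int_{E_l}\big|\psi\big(2^{j_n}(y_n-h_n^l)\big)-\psi\big(2^{j_n}(y_n-H_l)\big)\big|\,d\nu\longrightarrow0 ,$$
and we may argue along subsequences. If $j_n$ is bounded above, the integrand tends to zero pointwise because $\psi$ is Lipschitz. If $j_n\to+\infty$ and $y_n\to y\in\rd\cup\{\infty\}$, both terms tend to zero wherever $H_l\ne y$, which is $\nu$-almost everywhere on $E_l$. Dominated convergence proves the claim.

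With \eqref{fn} we obtain $\|r_n\|_Z\to0$. Since $\|r_n\|_1\le\|u_n\|_1+M$, H\"older's inequality applied to each $\D_jr_n$ gives
$$\|r_n\|_{\dot B^{s_{1,r}}_{r,\infty}}\lesssim\|r_n\|_1^{1/r}\|r_n\|_Z^{1-1/r}\longrightarrow0 ,$$
which is property 2.

\medskip
\noindent{\sc Step 4: Separation of scales.} Fix $t\in E_0$ and a rational point $a\in\Omega$. Let $S$ be the set of those $s\in\Omega$ such that $a_i$ lies strictly between $s_i$ and $t_i$ for every $i$, and such that no rational point separates $s$ from $t$. We shall show that $\nu(S)=0$. Since $\nu$-almost every $s$ differs from $t$ in all coordinates, property 1 will follow by taking the union over $a$ and applying Fubini's theorem.

Assume that $S\ne\emptyset$, and write $R_n(s):=|\gamma_n(s)-\gamma_n(a)|$. For a rational point $b\ne a$ and $H=H^{a,b}$, the points $H(a)$ and $H(b)$ are finite and distinct. So the limit
$$\rho_b(s):=\lim_n\frac{R_n(s)}{R_n(b)}=\frac{|H(s)-H(a)|}{|H(b)-H(a)|}\in[0,\infty]$$
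exists for every $s\in\Omega$. We claim that
\begin{equation}\label{rho}
\rho_b(s)=\rho_b(t)\in\{0,\infty\}\qquad\text{for all }s\in S .
\end{equation}
Let $s\in S$, and suppose that $0<\rho_b(t)<\infty$. Then $H(t)$ is finite and differs from $H(a)$. Since $a$ lies between $s$ and $t$, monotonicity gives $H(s)\ne H(t)$. As $t\notin E(H)$, the set $H^{-1}(H(t))$ has positive measure. It is a product of intervals, none of which can be a single point, so it contains a rational point $a'\ne t$. From $H(a')=H(t)\ne H(s)$ we see that $a'$ separates $s$ from $t$, a contradiction. Hence $\rho_b(t)\in\{0,\infty\}$. If $\rho_b(s)$ were different from $\rho_b(t)$, the ratio $R_n(s)/R_n(t)$ would tend to $0$ or $\infty$, and $a$ would separate $s$ from $t$. This proves \eqref{rho}.

The set $S$ lies in a single orthant with vertex $a$. Put $c_i:=\sup_{s\in S}|s_i-a_i|$, and suppose that some $s\in S$ has $|s_i-a_i|<c_i$ for every $i$. Choose a rational point $b\in\Omega$ in the same orthant, and points $s^1,\dots,s^d\in S$, such that
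$$|s_i-a_i|<|b_i-a_i|<|s^i_i-a_i|\qquad(1\le i\le d).$$
By monotonicity, $R_n(s)\le R_n(b)\le\sum_iR_n(s^i)$. The first inequality and \eqref{rho} show that $\rho_b=0$ on $S$. The second shows that $\sum_i\rho_b(s^i)\ge1$, a contradiction. So $S$ is contained in the union of the hyperplanes $\{s_i=a_i\pm c_i\}$, and $\nu(S)=0$.

\medskip
\noindent{\sc Step 5: No profile is missing.} Let $\{\tau_n\}$ be orthogonal to all the $\{\tau_n^l\}$. Given a subsequence along which $\tau_n^{-1}u_n$ converges weakly, extract a limit map $H$ as in Step 2. By \eqref{EE}, $\nu(E(H)\cap E_l)=0$ for every $l\ge1$.

For $\nu$-almost every $s\in E(H)$, the point $H(s)$ differs from $H(a)$ for all rational $a$. No rational $a$ separates two such points: the ratio of the distances has a finite positive limit if $H(a)$ is finite, and tends to $1$ otherwise. Step 4 therefore gives $\nu(E(H)\cap E_0)=0$. Hence $\nu(E(H))=0$, and the weak limit is purely atomic. \hfill$\Box$

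\section{Other applications of the method}\label{sec:other}

Let $p=1$ and assume \eqref{C}. Fix $0<\alpha<d$ and put $r:=d/(d-\alpha)$, so that $s_{1,r}=-\alpha$. Let $T$ be a Fourier multiplier whose matrix symbol is smooth away from the origin and homogeneous of degree $-\alpha$, and define $Tf:=\sum_jT\D_jf$. The theorems of Littlewood--Paley and Mikhlin give $\|Tf\|_r\le C\|f\|_{\dot F^{-\alpha}_{r,2}}\le C\|f\|_{\dot F^{-\alpha}_{r,1}}$.

\begin{thm}\label{thm:d}
For $f\in X$ one has
\begin{equation}\label{refined}
\|Tf\|_r\le C\|f\|_1^{1-\alpha/d}\|f\|_{\dot B^{-d}_{\infty,\infty}}^{\alpha/d}.
\end{equation}
The remainders in Theorem \ref{thm:a} satisfy $\varlimsup_n\|Tr_n^L\|_r\le CML^{-\alpha/d}$. Moreover, the supremum $K:=\sup\{\|Tf\|_r:\ f\in X,\ \|f\|_1\le1\}$ is attained.
\end{thm}

\begin{proof}
The first two statements follow from \eqref{intF} and property 2 of Theorem \ref{thm:a}.

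For the third, assume that $K>0$ and decompose a maximizing sequence. By homogeneity, $T\tau_n^l\phi_l$ is the rescaling of $T\phi_l$ by $\tau_n^l$, normalized in $L^r$. Approximating $T\phi_l$ in $L^r$ by elements of $C_c(\rd\setminus F_l)$ and using \eqref{disjoint}, we get
$$\Big\|\sum_{l\le L}T\tau_n^l\phi_l\Big\|_r^r\longrightarrow\sum_{l\le L}\|T\phi_l\|_r^r .$$
Letting $L\to\infty$ gives $K^r=\sum_l\|T\phi_l\|_r^r\le K^r\sum_l\|\phi_l\|_1^r$. Since $\sum_l\|\phi_l\|_1\le1$ and $r>1$, exactly one profile is nonzero, and it is a maximizer.
\end{proof}

The bound $\|Tf\|_r\le C\|f\|_1$ is due to Bourgain and Brezis \cite{bb}, Van Schaftingen \cite{vs} and, in this generality, Stolyarov \cite{stol1}. The refinement \eqref{refined} extends to these settings the improved Sobolev inequality known for gradients \cite{cdpx,cddd,ledoux}.

For a concrete case, let $d\ge2$ and let $A(D)$ be a homogeneous constant coefficient operator which is elliptic and canceling. This means that $A(\xi)$ is injective for $\xi\ne0$ and that $\bigcap_{\xi\ne0}\operatorname{ran}A(\xi)=\{0\}$. By \cite{vs} there is a homogeneous differential operator $B(D)$ with $\ker B(\xi)=\operatorname{ran}A(\xi)$ for $\xi\ne0$. Then $\W:=\ker B(D)$ satisfies \eqref{C}, so Theorem \ref{thm:a} applies to bounded sequences of measures of the form $A(D)v_n$.

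Suppose that $A(D)$ has order one, and let $T:=(A(D)^*A(D))^{-1}A(D)^*$. Applying $\D_j$ shows that $T$ and $A(D)$ are mutually inverse maps between $X$ and $\{v\in L^{d/(d-1)}:A(D)v\in\M\}$. We thus obtain a profile decomposition for the embedding of the latter space in $L^{d/(d-1)}$, with remainder $O(L^{-1/d})$, and the best constant in
$$\|v\|_{d/(d-1)}\le K\|A(D)v\|_1$$
is attained in that space. For the gradient, this adds a rate to the decomposition of \cite{at}. For the symmetric gradient, it gives a decomposition for fields of bounded deformation and an extremal for the $L^1$ Korn--Sobolev inequality.

\appendix
\section{Appendix}

We prove here the two auxiliary results used in Section 1. The first involves no constraint on the measure. It says that, at most places and scales, a finite measure is close to a point mass.

\begin{lemma}\label{lem:beta}
Let $f\in\M$ and $R>1$, and define $\beta=\{\beta_{j,k}\}$ on $\Z\times\Z^d$ by \eqref{beta}. Then $[\beta]\le C(d,R)\|f\|_1$.
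\end{lemma}

\begin{proof}
Write $\mu:=|f|$, and let $\ell(P)$ denote the side of a cube $P$. We use the well-known shifted grids
$$\big\{2^{-j}(k+(-1)^j\omega+[0,1)^d):\ j\in\Z,\ k\in\Z^d\big\},\qquad\omega\in\{0,\tfrac13\}^d .$$
Each is nested like the dyadic grid. Every closed cube with sides parallel to the axes lies in a cube of one of these grids whose side is at most six times as long. Apply this to the cubes in \eqref{beta}. Each grid cube is used at most $C(d,R)$ times, so it suffices to prove the bound for
$$\beta(P):=\ell(P)^{-1}\inf_z\int_P|x-z|\,d\mu(x),$$
where $P$ ranges over a single grid.

For each $P$ choose a child $P'$ of largest measure, and set $b(P):=\mu(P\setminus P')$. As in \cite{stol2}, consider the chain $P^{(0)}:=P$, $P^{(i+1)}:=(P^{(i)})'$, and take for $z$ the common point of the closures of these cubes. The sets $P^{(i)}\setminus P^{(i+1)}$ cover $P\setminus\{z\}$, so
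$$\beta(P)\le\sqrt d\,\sum_{i\ge0}2^{-i}\,b(P^{(i)}).$$
For each $i$ the map $P\mapsto P^{(i)}$ is injective. By \eqref{weaksum} it therefore remains to prove that $[b]\le2^d\mu(\rd)$.

Fix $\e>0$, and call a cube heavy if its measure exceeds $2^{-d}\e$. If $b(P)>\e$, then $P$ has a heavy child other than $P'$, and hence at least two heavy children. Take $N$ distinct cubes with $b(P)>\e$, and treat them in order of nonincreasing side. Starting from the empty family, we maintain a family of disjoint heavy cubes, each of which is a child of a cube already treated.

When we come to $P$, every member of the family has side at least $\ell(P)/2$ and is not a child of $P$. A member which meets $P$ therefore contains $P$, and there is at most one such member. Discard it if it exists, and add two heavy children of $P$. The family grows at each step, so we end with at least $N$ disjoint heavy cubes. Hence $N2^{-d}\e\le\mu(\rd)$.
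\end{proof}

\begin{prop}\label{prop:interp}
Let $X$ be as in Theorem \ref{thm:a}. Then \eqref{intB} and \eqref{intF} hold for all $f\in X$.
\end{prop}

\begin{proof}
Let $\eta:=\|f\|_Z>0$ and $a_Q:=a_Q(f)$. For $i\ge0$ put $\Lambda_i:=\{Q:\ 2^{-i-1}\eta<a_Q\le2^{-i}\eta\}$. Lemma \ref{lem:count} gives $\#\Lambda_i\lesssim(2^i\|f\|_p/\eta)^p$. Hence, for $p<t\le\infty$,
\begin{equation}\label{levels}
\sum_{i\ge0}2^{-i}\eta\,(\#\Lambda_i)^{1/t}\lesssim\|f\|_p^{p/t}\eta^{1-p/t}.
\end{equation}
By the definition of $a_Q$,
$$2^{js_{p,r}}|\D_jf|\le\sum_{\ell(Q)=2^{-j}}a_Q|Q|^{-1/r}1_Q .$$
It follows that $\|f\|_\brq\le\|\{a_Q\}\|_{\ell^{q\wedge r}}$, which is at most the left side of \eqref{levels} with $t=q\wedge r$. This proves \eqref{intB}.

If $r<\infty$, the same pointwise bound and \eqref{geom} give
$$\|f\|_\fr\lesssim\sum_{i\ge0}2^{-i}\eta\,\Big\|\max_{Q\in\Lambda_i}|Q|^{-1/r}1_Q\Big\|_r\le\sum_{i\ge0}2^{-i}\eta\,(\#\Lambda_i)^{1/r},$$
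and \eqref{levels} with $t=r$ proves \eqref{intF}.
\end{proof}

\end{document}
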